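\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dist}{\operatorname{dist}}

\title{The sharp growth range for the integral representation of continuum limits of multi-body lattice energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a compactness and integral-representation theorem for multi-body energies on $N$-dimensional lattices that are coercive with exponent $p>1$ and bounded above with exponent $q\ge p$. Neither a convexity-type condition nor invariance under addition of constants is required. If the interactions of range larger than $r$ have total weight $o(r^{-\theta})$, the theorem holds for $q/p\le 1+\min\{1/(N-1),\theta/N\}$. For all larger $q$ we construct energies whose limits are not integrals. The result is applied to discrete determinants, and gives the Fonseca--Mal\'y lower-semicontinuity theorem for quasiconvex integrals at the endpoint $q=Np/(N-1)$.
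\end{abstract}

\section{Introduction}

We study the continuum limit, in the sense of $\Gamma$-convergence, of lattice systems in which each site may interact with any number of other sites. For a bounded set $\Omega\subset\RR^N$ and a lattice spacing $\e$, the energies have the form
\begin{equation}\label{intro}
F_\e(u)=\sum_{i\in\Omega\cap\e\ZZ^N}\e^N\phi_i^\e(u),
\end{equation}
where $\phi_i^\e\ge0$ may depend on all the values of $u:\Omega\cap\e\ZZ^N\to\RR^n$. The basic question is for which densities every limit of $F_\e$ is an integral functional, so that at large scales the system obeys a local continuum theory.

For pair interactions with $p$-growth, integral representation was proved by Alicandro and Cicalese \cite{AC}. Braides and Kreutz \cite[Theorem 3.2]{BK} extended it to the energies \eqref{intro}, with a limit $\int_\Omega f(x,\nabla u)\dx$ on $W^{1,p}$, under five hypotheses:

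(H1) invariance under addition of constants to $u$;

(H2) an upper bound of order $p$ on affine functions;

(H3) a nearest-neighbour lower bound of order $p$;

(H4) decay of long-range interactions;

(H5) ``controlled non-convexity'', a bound on the energy of $\psi z+(1-\psi)w$ for cut-off functions $\psi$.

\noindent The last hypothesis provides the fundamental estimate of the localization method. It also forces the densities to grow at most like the $p$-th power of the Lipschitz constant of $u$. A condition of the same kind is assumed in the extension to fracture by Bach, Braides and Cicalese \cite{BBC}. Other results for non-convex energies with non-standard growth keep the upper and lower bounds comparable, either through a common weight \cite{NSS} or, in the continuum, through a common convex function \cite{DG,APS}. We address the following two points.

$\bullet$ {\em Removing {\rm(H5)}, with different growth from above and below.} We only assume an upper bound of order $q\ge p$, and that the interactions of range at least $r$ lattice spacings have total weight $o(r^{-\theta})$. We prove integral representation when
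\begin{equation}\label{range}
1\le\frac qp\le 1+\min\Bigl\{\frac1{N-1},\frac\theta N\Bigr\}
\end{equation}
(Theorem \ref{main}), and we show that it fails for every larger $q$ (Theorem \ref{sharp}). For finite-range interactions the exact condition is thus $q\le Np/(N-1)$, endpoint included. The counterexample also shows that (H1)--(H4) alone are not sufficient.

$\bullet$ {\em Removing {\rm(H1)}.} A limit of the form $\int_\Omega f(x,u,\nabla u)\dx$ is anticipated in \cite[Remark 3.1]{BK}, where further hypotheses are expected to be needed. We show that none is needed, either in the range \eqref{range} or under (H2)--(H5). The theorem of \cite{BK} is therefore a particular case of Theorem \ref{main} (see Remark \ref{sets}).

\smallskip
If the bound on affine functions has order $p$, as in \cite{BK}, we identify the $\Gamma$-limit on the whole of $L^p$. We also allow a bound of order $s>p$. In that case we identify the limit on $W^{1,s}$, and on the rest of $W^{1,p}$ we only prove the lower bound. We do not treat $p=1$.

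The exponent $Np/(N-1)$ is familiar in the continuum. Fonseca and Mal\'y \cite{FM} proved that non-negative quasiconvex integrals with $q$-growth are lower semicontinuous along $W^{1,q}$ functions converging weakly in $W^{1,p}$ when $q<Np/(N-1)$; see also \cite{BFM,GK}. This can fail for larger $q$ \cite{Ma}. The endpoint was reached for polyconvex integrands in \cite{DMS}, and by Kristensen \cite{K} for integrands that are $o(|M|^q)$. At the endpoint, relaxed functionals need not be subadditive as set functions \cite{ADM}. Our lattice theorem gives endpoint lower semicontinuity for all non-negative quasiconvex integrands with $q$-growth (Corollary \ref{lsc}). As far as we know, this is also new.

We do not use the localization method. Following the blow-up method \cite{FMu} and the global method for relaxation \cite{BFLM}, we reduce the theorem to the possibility of imposing affine boundary values. To impose them we use averages with variable radius, as in \cite{FM}. At the endpoint the cost of one such modification is bounded, as in \cite{K}, but it is not small. The new step is to cut along a whole grid and to discard the cubes where cutting is too expensive. The sum of the resulting costs over all dyadic mesh sizes is controlled by the $p$-energy, so that some mesh size is cheap. A similar logarithmic effect occurs at the critical exponent of branched transport \cite{X,DS}, whose dyadic trees also suggested our counterexample.

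\smallskip
Section \ref{NP} fixes the notation. Section \ref{MR} contains the hypotheses and the main theorem, which is proved there up to the modification of boundary values carried out in Section \ref{BD}. Section \ref{OPT} shows that \eqref{range} is optimal, and Section \ref{EX} gives applications.

\section{Notation and preliminaries}\label{NP}

Throughout, $\Omega\subset\RR^N$ is bounded, open and Lipschitz, and $1<p\le s<\infty$. Distances between points are measured in the norm $|\cdot|_\infty$. By a cube we mean an open cube $Q_\rho(x)$ with centre $x$, side $\rho$ and edges parallel to the axes. The positive constants $c,C$ may change from line to line.

\smallskip\noindent{\bf Lattice functions.}
Let $Z_\e(A)=A\cap\e\ZZ^N$. A lattice function is a map $u:\e\ZZ^N\to\RR^n$, and continuous maps are regarded as lattice functions by restriction. We write $D_\e u(i)$ for the matrix with columns $(u(i+\e e_k)-u(i))/\e$, and
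\[
\|u\|_{p,A}^p=\sum_{i\in Z_\e(A)}\e^N|u(i)|^p,\qquad \|u\|_p=\|u\|_{p,\RR^N}.
\]
We write $u_\e\to u$ if the functions equal to $u_\e(i)$ on $Q_\e(i)$ for $i\in Z_\e(\Omega)$, and to $0$ elsewhere, converge to $u$ in $L^p(\Omega;\RR^n)$. Two standard facts will be used. If $u_\e\to u$ and $\limsup_\e\|D_\e u_\e\|_{p,A'}$ is bounded uniformly over $A'\subset\subset A$, then $u\in W^{1,p}(A;\RR^n)$ and $D_\e u_\e\rightharpoonup\nabla u$ in $L^p_{\rm loc}(A)$. If $\varphi$ vanishes outside a cube of side $\rho\ge\e$, then $\|\varphi\|_p\le C\rho\|D_\e\varphi\|_p$.

\smallskip\noindent{\bf $\Gamma$-convergence.}
The parameter $\e$ runs through a sequence tending to $0$, and subsequences are not relabelled. For $A\subset\Omega$ open and $u\in L^p(\Omega;\RR^n)$ we set
\[
F'(u,A)=\inf_{u_\e\to u}\liminf_{\e\to0}F_\e(u_\e,A),\qquad
F''(u,A)=\inf_{u_\e\to u}\limsup_{\e\to0}F_\e(u_\e,A).
\]
Both are lower semicontinuous in $L^p$. When they agree, their common value is the $\Gamma$-limit.

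\smallskip\noindent{\bf Averages.}
On $\ZZ^N$ we write $D=D_1$ and $B(i,d)=\{j\in\ZZ^N:|j-i|_\infty\le d\}$, and we let $\langle\varphi\rangle_{i,d}$ be the mean of $\varphi$ over $B(i,d)$, for integers $d\ge0$. The maximal operator $\mathcal Mg(i)=\sup_d\langle|g|\rangle_{i,d}$ is bounded on $\ell^p(\ZZ^N)$. Moreover,
\begin{equation}\label{avg}
|\langle\varphi\rangle_{i,d}-\langle\varphi\rangle_{i',d'}|\le C\langle|D\varphi|\rangle_{i,d+2}\qquad\text{if }|i-i'|_\infty\le1,\ |d-d'|\le1.
\end{equation}
Indeed, both means are integrals against products of one-dimensional uniform measures. The distribution functions of corresponding factors differ by at most $C/(d+1)$, so \eqref{avg} follows by changing one factor at a time and summing by parts.

Finally, for $N\ge2$ and $\alpha,\omega,X>0$,
\begin{equation}\label{sums}
\sum_{d\ge1}\min\Bigl\{\alpha^N,\frac{\omega^N}{d^N}\Bigr\}\le C\alpha^{N-1}\omega,
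\qquad
\sum_{\ell\in\{1,2,4,\dots\}}\frac{\min\{\ell^N,X\}}{\ell}\le CX^{\frac{N-1}N}.
\end{equation}
The first sum is bounded by the corresponding integral over $(0,\infty)$. The second splits into two geometric sums at $\ell=X^{1/N}$.

\section{The main result}\label{MR}

For $i\in Z_\e(\Omega)$ let $\phi_i^\e(u)\in[0,\infty)$ depend only on the restriction of $u$ to $Z_\e(\Omega)$. For $A\subset\Omega$ we set
\[
F_\e(u,A)=\sum_{i\in Z_\e(A)}\e^N\phi_i^\e(u).
\]

\subsection{Hypotheses on the energy densities}

Each condition is required for all small $\e$, all $i\in Z_\e(\Omega)$ and all lattice functions, with constants independent of these. We keep the numbering of \cite{BK}. The first condition is optional.

\smallskip
(H1) ({\em translational invariance}) $\phi_i^\e(z+b)=\phi_i^\e(z)$ for all $b\in\RR^n$.

\smallskip
(H2) ({\em bound on affine maps}) $\phi_i^\e(a)\le C(1+|\nabla a|^s)$ for every affine map $a$.

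\smallskip
(H3) ({\em coerciveness}) $\phi_i^\e(z)\ge c|D_\e z(i)|^p-C$ if $\dist(i,\Omega^c)>\e$.

\smallskip
The next condition, in which $q\ge p$ and $\theta\ge0$, is the one that we propose in place of (H4) and (H5).

\smallskip
(G$_{q,\theta}$) ({\em growth and decay}) There are weights $\kappa_\e^{l,j}\ge0$, indexed by integers $l\ge0$ and $j\in B(0,l)$, and a non-increasing $\tau:[0,\infty)\to[0,\infty)$ with
\[
\sum_{l\ge r}\sum_{j\in B(0,l)}\kappa_\e^{l,j}\le\tau(r),\qquad\lim_{r\to\infty}r^\theta\tau(r)=0,
\]
such that, whenever $r\ge0$ is an integer and $z=w$ on $i+\e B(0,r)$,
\[
\phi_i^\e(z)\le\phi_i^\e(w)+\sum_{l\ge r}\sum_{j\in B(0,l)}\kappa_\e^{l,j}\bigl(1+|D_\e z(i+\e j)|^q\bigr).
\]

We also consider the following forms of the last two hypotheses of \cite{BK}.

\smallskip
(H4) ({\em decaying non-locality}) For each $\delta>0$ there are $C^j_{\e,\delta}\ge0$, with $\sum_{j\in\ZZ^N}C^j_{\e,\delta}\to0$ as $\e\to0$, such that $z=w$ on $Z_\e(Q_\delta(i))$ implies
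\[
\phi_i^\e(z)\le\phi_i^\e(w)+\sum_jC^j_{\e,\delta}\bigl(1+|D_\e z(i+\e j)|^p\bigr).
\]

(H5) ({\em controlled non-convexity}) There are $C^j_\e\ge0$, with $\sum_{j\in\ZZ^N}C_\e^j\le C$, such that for all $\psi:\e\ZZ^N\to[0,1]$
\begin{multline*}
\phi_i^\e(\psi z+(1-\psi)w)\le C\bigl(\phi_i^\e(z)+\phi_i^\e(w)\bigr)\\
+\sum_jC_\e^j\Bigl(1+|D_\e z|^p+|D_\e w|^p+(1+\sup|D_\e\psi|^p)|z-w|^p\Bigr)(i+\e j).
\end{multline*}

\begin{remark}[comments on the hypotheses]\label{hyp}
(a) Suppose that $\phi_i^\e=\sum_l\phi_{i,l}^\e$, where $\phi^\e_{i,l}(z)$ depends only on the values of $z$ in $i+\e B(0,l)$ and
\[
0\le\phi^\e_{i,l}(z)\le\sum_{j\in B(0,l)}\kappa^{l,j}\bigl(1+|D_\e z(i+\e j)|^q\bigr).
\]
Then (G$_{q,\theta}$) holds as soon as $\sum_{l,j}(1+l)^\theta\kappa^{l,j}<\infty$. For finite-range interactions it is just an upper bound of order $q$, and every $\theta$ is allowed.

(b) In \cite{BK}, (H4) and (H5) are written with difference quotients in all directions $\xi\in\ZZ^N$. By Jensen's inequality, the $p$-th power of such a quotient is at most $C$ times the mean of $|D_\e z|^p$ along a shortest lattice path. Hence the hypotheses of \cite{BK} imply (H1)--(H5) above, with $s=p$.

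(c) Under (H2) and (H5) we have $\phi_i^\e(w)\le C(1+\Lambda^p)$ for all $\Lambda$-Lipschitz $w$, by the proof of Proposition \ref{local}. Thus (H5) excludes any growth faster than $p$.
\end{remark}

\subsection{Compactness and integral representation}

\begin{theorem}[Integral representation]\label{main}
Assume {\rm(H2)}, {\rm(H3)} and one of the following:
\begin{itemize}
\item[{\rm(A)}] $N\ge2$ and {\rm(G$_{q,\theta}$)} holds with $q,\theta$ satisfying \eqref{range};
\item[{\rm(B)}] {\rm(H4)} and {\rm(H5)} hold.
\end{itemize}
Then for every sequence $\e\to0$ there are a subsequence and a Borel function $f:\Omega\times\RR^n\times\RR^{n\times N}\to[0,\infty)$, continuous in the last variable and satisfying
\begin{equation}\label{growth}
c|M|^p-C\le f(x,b,M)\le C(1+|M|^s),
\end{equation}
such that the following hold along the subsequence.
\begin{itemize}
\item[{\rm(i)}] If $A\subset\Omega$ is open and $F'(u,A)<\infty$, then $u\in W^{1,p}(A;\RR^n)$ and $F'(u,A)\ge\int_Af(x,u,\nabla u)\dx$.
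\item[{\rm(ii)}] If $u\in W^{1,s}(\Omega;\RR^n)$ and $A\subset\Omega$ is open with $|\partial A|=0$, then
\[
F'(u,A)=F''(u,A)=\int_Af(x,u,\nabla u)\dx.
\]
\item[{\rm(iii)}] If $s=p$, then $F_\e(\cdot,\Omega)$ $\Gamma$-converges in $L^p(\Omega;\RR^n)$ to the functional equal to $\int_\Omega f(x,u,\nabla u)\dx$ on $W^{1,p}(\Omega;\RR^n)$ and to $+\infty$ elsewhere.
\item[{\rm(iv)}] If {\rm(H1)} holds, then $f=f(x,M)$ and $f(x,\cdot)$ is quasiconvex for a.e.\ $x$.
\end{itemize}
\end{theorem}

\begin{remark}\label{sets}
Case (B) with (H1) and $s=p$ is \cite[Theorem 3.2]{BK}. The localized formula is stated there for all open $A$, but some restriction on $A$ is necessary. Indeed, an open set $A$ of arbitrarily small measure may contain the countably many sets $Z_\e(\Omega)$, and then $F_\e(\cdot,A)=F_\e(\cdot,\Omega)$.
\end{remark}

The theorem will follow from five propositions, in all of which its hypotheses are in force. The first one gives a bound on Lipschitz functions and a form of locality.

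\begin{proposition}\label{local}
{\rm(a)} For each $\Lambda$ there is $C_\Lambda$ such that $\phi_i^\e(w)\le C_\Lambda$ for every $\Lambda$-Lipschitz map $w:\RR^N\to\RR^n$.

{\rm(b)} Let $z_\e=w+\varphi_\e$, with $w$ Lipschitz and $\sup_\e\|D_\e\varphi_\e\|_p<\infty$, and let $\delta>0$. Then there are $R_\e\ge0$, with $\|R_\e\|_{1,\Omega}\to0$, such that
\[
\phi_i^\e(z_\e)\le\phi_i^\e(z)+R_\e(i)\qquad\text{whenever } z=z_\e\text{ on }Z_\e(Q_\delta(i)).
\]
\end{proposition}

\begin{proof}
{\em Case} (A). For (a), apply (G$_{q,\theta}$) with $r=0$ to compare $w$ with the constant $w(i)$, and use (H2). For (b), let $R_\e$ be the remainder in (G$_{q,\theta}$) with $r=\lfloor\delta/(4\e)\rfloor$. Then
\[
\|R_\e\|_{1,\Omega}\le C\tau(r)\bigl(1+\|D_\e\varphi_\e\|_q^q\bigr)\le C\tau(r)\bigl(1+\e^{-N(q-p)/p}\|D_\e\varphi_\e\|_p^q\bigr).
\]
This tends to $0$, since $N(q-p)/p\le\theta$ and $\tau(r)=o(\e^\theta)$.

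{\em Case} (B). Statement (b) follows by summing the remainder in (H4). For (a), let $b=w(i)$ and $R=(1+\Lambda)\operatorname{diam}\Omega$. Truncating outside $\Omega$, we may assume that $|w^k-b^k|\le R$ for each component. Then $w=\frac1n\sum_kw_k$, where
\[
w_k=\psi_k(b+nRe_k)+(1-\psi_k)(b-nRe_k),\qquad\psi_k=\frac12+\frac{w^k-b^k}{2R}.
\]
By (H5) and (H2), $\phi_i^\e(w_k)\le C(1+\Lambda^p)$. A further $n-1$ applications of (H5), with constant $\psi$, give the same bound for $w$.
\end{proof}

For an affine map $a$, a cube $Q=Q_\rho(x)\subset\subset\Omega$ and $0<\delta<\rho$, we set
\[
\m_\e(a,Q,\delta)=\inf\{F_\e(v,Q):v=a\text{ outside }Q_{\rho-\delta}(x)\}.
\]
This is non-decreasing in $\delta$. We call an admissible $v_\e$ an almost minimizer if $F_\e(v_\e,Q)\le\m_\e(a,Q,\delta)+\e$. By (H2) and (H3), almost minimizers satisfy
\begin{equation}\label{almost}
\limsup_{\e\to0}\|D_\e(v_\e-a)\|_p^p\le C(1+|\nabla a|^s)|Q|.
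\end{equation}
The next proposition takes the place of the fundamental estimate. It is proved in Section \ref{BD}.

\begin{proposition}\label{glue}
For all $M\in\RR^{n\times N}$ and $E,\eta>0$ there is $\gamma>0$ with the following property. Let $Q=Q_\rho(x)\subset\subset\Omega$, let $a$ be affine with $\nabla a=M$, and suppose that, for all small $\e$ in some sequence,
\begin{equation}\label{gluehyp}
F_\e(u_\e,Q)\le E\rho^N,\qquad\|u_\e-a\|_{p,Q}^p\le\gamma^p\rho^{N+p}.
\end{equation}
Then there is $\delta>0$ such that, along that sequence,
\[
\limsup_{\e\to0}\bigl(\m_\e(a,Q,\delta)-F_\e(u_\e,Q)\bigr)\le\eta\rho^N.
\]
\end{proposition}

We now choose the subsequence and define the integrand.

\begin{proposition}\label{density}
There is a subsequence along which, for all $a$ and $Q$,
\begin{equation}\label{mdef}
\m(a,Q):=\inf_{\delta}\liminf_{\e\to0}\m_\e(a,Q,\delta)=\inf_{\delta}\limsup_{\e\to0}\m_\e(a,Q,\delta).
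\end{equation}
The function
\begin{equation}\label{fdef}
f(x,b,M)=\limsup_{\rho\to0}\rho^{-N}\m\bigl(b+M(\cdot-x),Q_\rho(x)\bigr)
\end{equation}
is Borel, is locally Lipschitz in $M$, and satisfies \eqref{growth}.
\end{proposition}

\begin{proof}
We begin with a comparison estimate. Let $Q=Q_\rho(x)$ and $Q'=Q_{\rho'}(x')$ be such that $Q_{\rho-\delta/2}(x)\subset Q_{\rho'-\delta'}(x')$. Let $w$ be $\Lambda$-Lipschitz, equal to $a$ on $Q_{\rho-2\delta/3}(x)$ and to an affine map $a'$ outside $Q_{\rho'-\delta'}(x')$. Then
\begin{equation}\label{comp}
\limsup_{\e\to0}\bigl(\m_\e(a',Q',\delta')-\m_\e(a,Q,\delta)\bigr)\le C_\Lambda|Q'\setminus Q_{\rho-\delta}(x)|.
\end{equation}
Indeed, if $v_\e$ is an almost minimizer for $\m_\e(a,Q,\delta)$, then $w+v_\e-a$ is admissible for $\m_\e(a',Q',\delta')$. On $Q_{\delta/6}(i)$ it equals $v_\e$ if $i\in Q_{\rho-5\delta/6}(x)$, and it equals $w$ otherwise. So \eqref{comp} follows from \eqref{almost} and Proposition \ref{local}.

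Identify the pair $(a,Q)$ with $(a(0),\nabla a,x,\rho)$. Suppose that $(a',Q')$ is within distance $c\delta$ of $(a,Q)$, with $c$ small depending on $\Omega$. We may take $\delta'=\delta/4$ and $w=\zeta a+(1-\zeta)a'$, where $\zeta$ is a cut-off function between $Q_{\rho-2\delta/3}(x)$ and $Q_{\rho-\delta/2}(x)$. Since $|a-a'|\le\delta$ on $\Omega$, we have $\Lambda\le C(1+|\nabla a|)$. Hence
\begin{equation}\label{comp2}
\limsup_{\e\to0}\bigl(\m_\e(a',Q',\delta/4)-\m_\e(a,Q,\delta)\bigr)\le C\delta,
\end{equation}
with $C$ locally bounded in $\nabla a$.

Choose a subsequence along which $\m_\e$ converges for all rational data. Given $(a,Q)$ and a small rational $\delta$, apply \eqref{comp2} from $(a,Q)$ to a rational pair within distance $c\delta/4$, and then back. This gives
\[
\limsup_{\e\to0}\m_\e(a,Q,\delta/16)\le\liminf_{\e\to0}\m_\e(a,Q,\delta)+C\delta,
\]
and \eqref{mdef} follows. By \eqref{comp2}, $\m$ is upper semicontinuous. The supremum of the quotient in \eqref{fdef} over a compact interval of radii is then upper semicontinuous in $(x,b,M)$, so $f$ is Borel.

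The upper bound in \eqref{growth} follows from (H2). The lower bound follows from (H3) and Jensen's inequality, since for admissible $v$ and small $\e$ the mean of $D_\e v$ over $Z_\e(Q)$ is $\nabla a$.

Finally, let $a(x)=a'(x)=b$, $\nabla a=M$, $\nabla a'=M'$ and $\lambda=|M-M'|\in(0,1]$. Use \eqref{comp} with $Q'=Q_{(1+\lambda)\rho}(x)$, $\delta'=\lambda\rho/2$ and a cut-off function between $Q$ and $Q_{(1+\lambda/2)\rho}(x)$. Again $\Lambda\le C(1+|M|)$, so $\m(a',Q')\le\m(a,Q)+C\lambda\rho^N$. Therefore $f(x,b,M')\le f(x,b,M)+C|M-M'|$, with $C$ locally bounded in $M$.
\end{proof}

From now on we work along this subsequence. For a Sobolev function $u$ we write $a_x(y)=u(x)+\nabla u(x)(y-x)$ and $f_u(x)=f(x,u(x),\nabla u(x))$.

\begin{proposition}\label{lower}
Statement {\rm(i)} of Theorem {\rm\ref{main}} holds.
\end{proposition}

\begin{proof}
Let $u_\e\to u$ with $\liminf_\e F_\e(u_\e,A)<\infty$. Passing to a further subsequence, we may assume that the liminf is a limit and that the measures $\sum_{i\in Z_\e(A)}\e^N\phi_i^\e(u_\e)\delta_i$ converge weakly$^*$ in $A$ to some $\mu$. By (H3), $u\in W^{1,p}(A;\RR^n)$. For a.e.\ $x\in A$, as $\rho\to0$,
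\[
\rho^{-N}\mu\bigl(\overline{Q_\rho(x)}\bigr)\to\frac{d\mu}{dx}(x)<\infty,\qquad\rho^{-N-p}\int_{Q_\rho(x)}|u-a_x|^p\,\mathrm dy\to0.
\]
Fix such an $x$ and $\eta>0$, and let $E=\frac{d\mu}{dx}(x)+1$. We have $\limsup_\e F_\e(u_\e,Q_\rho(x))\le\mu(\overline{Q_\rho(x)})$. So Proposition \ref{glue} applies for all small $\rho$, and gives
\[
\m(a_x,Q_\rho(x))\le\mu\bigl(\overline{Q_\rho(x)}\bigr)+\eta\rho^N.
\]
Thus $f_u\le d\mu/dx$ a.e., and $\int_Af_u\dx\le\mu(A)\le\lim_\e F_\e(u_\e,A)$.
\end{proof}

\begin{proposition}\label{upper}
If $u\in W^{1,s}(\Omega;\RR^n)$ and $A\subset\Omega$ is open with $|\partial A|=0$, then $F''(u,A)\le\int_Af_u\dx$.
\end{proposition}

\begin{proof}
Extend $u$ to a compactly supported function in $W^{1,s}(\RR^N;\RR^n)$, and fix $\eta\in(0,1)$. Note that $f_u\in L^1(\Omega)$. For a.e.\ $x\in A$ and all small $\rho<\eta$, the cubes $Q=Q_\rho(x)$ and $Q^+=Q_{(1+\eta)\rho}(x)\subset\subset A$ satisfy
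\begin{gather*}
\m(a_x,Q)\le\int_Qf_u\,\mathrm dy+\eta|Q|,\\
\int_{Q^+}\bigl(|\nabla u-\nabla a_x|^s+(\eta\rho)^{-s}|u-a_x|^s\bigr)\,\mathrm dy\le\eta|Q|.
\end{gather*}
By Vitali's theorem we may select finitely many such cubes $Q_k$, with affine maps $a_k$, so that the $\overline{Q_k^+}$ are disjoint and $A_\eta=A\setminus\bigcup_kQ_k$ has measure at most $C\eta$.

Let $\zeta_k$ be a cut-off function supported in $Q_k^+$ and equal to $1$ near $\overline{Q_k}$, with $|\nabla\zeta_k|\le C/(\eta\rho_k)$. Mollify $u+\sum_k\zeta_k(a_k-u)$ with an even kernel, and interpolate on a fine triangulation. This gives a compactly supported piecewise-affine $w$ with
\[
w=a_k\ \text{ near }\overline{Q_k},\qquad\|w-u\|^s_{W^{1,s}}\le C\eta.
\]
Choose $\delta$ so that $\limsup_\e\m_\e(a_k,Q_k,\delta)\le\m(a_k,Q_k)+\eta|Q_k|$ for all $k$. Let $v_\e^k$ be corresponding almost minimizers, and put
\[
z_\e=w+\sum_k(v_\e^k-a_k).
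\]
For small $\delta'>0$, on $Q_{\delta'}(i)$ we have $z_\e=v_\e^k$ if $i\in Q_k$, and $z_\e=w$ if $i\in A_\eta$. In the second case $w$ is affine on $Q_{\delta'}(i)$, unless $i$ lies in the $\delta'$-neighbourhood of the faces of the triangulation. We apply Proposition \ref{local}(b), followed by (H2) outside this neighbourhood and by Proposition \ref{local}(a) inside it. Since $|\partial A_\eta|=0$, letting $\e\to0$ and then $\delta'\to0$ gives
\[
\limsup_{\e\to0}F_\e(z_\e,A)\le\int_Af_u\dx+2\eta|A|+C\int_{A_\eta}(1+|\nabla w|^s)\dx.
\]
The last integral tends to $0$ with $\eta$. By Poincar\'e's inequality and \eqref{almost},
\[
\limsup_{\e\to0}\|z_\e-w\|_p^p\le C\eta^p\sum_k(1+|\nabla a_k|^s)|Q_k|\le C\eta^p\bigl(1+\|\nabla u\|_{L^s}^s\bigr).
\]
A diagonal argument as $\eta\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Take the subsequence and the function $f$ of Proposition \ref{density}. Propositions \ref{lower} and \ref{upper} give (i) and (ii), and hence (iii). Under (H1), formula \eqref{fdef} does not depend on $b$, so $f$ is a Carath\'eodory function of $(x,M)$ satisfying \eqref{growth}. By (ii) and the lower semicontinuity of $F'$, the integrals of $f$ are sequentially weakly$^*$ lower semicontinuous on $W^{1,\infty}$. For such integrands this implies quasiconvexity for a.e.\ $x$ \cite{AF}.
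\end{proof}

\section{Treatment of Dirichlet boundary data}\label{BD}

In this section we prove Proposition \ref{glue}. The construction depends on a small number $\sigma$ and a large integer $K$. The constants $C$ may depend on $M$ and $E$, but not on $\sigma$, $K$, $\gamma$, $\rho$ or $\e$. We write $u$ for $u_\e$. By (H3) and \eqref{gluehyp}, for small $\e$,
\begin{equation}\label{gradQ}
\|D_\e(u-a)\|_{p,Q}^p\le C\rho^N.
\end{equation}

\subsection{Growth and decay: case (A)}

We may decrease $\theta$, so we assume that $\theta=N(q-p)/p$. Then
\begin{equation}\label{expo}
N+\theta=\frac{Nq}p,\qquad q\le\frac{Np}{N-1},\qquad\theta\le\frac qp.
\end{equation}
The following lemma will control long-range interactions across the cuts.

\begin{lemma}\label{tail}
Let $\Psi_\ell(X)=\frac1\ell\sum_{r=0}^\ell\min\{\ell^N,X^q\tau(r/2)\}$. There are numbers $\omega_K\to0$ such that, for every set $\mathcal L$ of $K$ distinct powers of two in $[1,\infty)$,
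\[
\frac1K\sum_{\ell\in\mathcal L}\Psi_\ell(X)\le\omega_KX^p\qquad\text{for all }X\ge1.
\]
\end{lemma}

\begin{proof}
Fix an integer $R\ge1$. By \eqref{sums} and \eqref{expo}, the terms with $r\le R$ contribute to $\sum_\ell\Psi_\ell(X)$ at most $CRX^{q(N-1)/N}\le CRX^p$.

Let $\lambda_R=\sup_{r>R}r^\theta\tau(r/2)$ and $Y=\lambda_RX^q\ell^{-N-\theta}$. The terms with $r>R$ contribute to $\Psi_\ell(X)$ at most
\[
\ell^N\int_0^1\min\{1,Yt^{-\theta}\}\,\mathrm dt\le C\ell^NY^{p/q}=C\lambda_R^{p/q}X^p.
\]
The inequality is obvious if $q=p$, since then $\theta=0$. If $q>p$, bound $t^{-\theta}$ by $t^{-q/p}$ and integrate over $(0,\infty)$. As $\lambda_R\to0$, we can take $\omega_K=C\inf_R(R/K+\lambda_R^{p/q})$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{glue}} in case {\rm(A)}]
{\em Step 1: scales.} We pass to lattice units, replacing each function $z$ by $z(\e\,\cdot)/\e$. This leaves discrete gradients unchanged. We write $\phi_i$ for the rescaled densities, and $Q$ for the set of points of $\ZZ^N$ in the rescaled cube, which has side $L=\rho/\e$. Put
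\[
\varphi=u-a,\qquad H=1+\mathcal M(1_Q|D\varphi|).
\]
By \eqref{gluehyp}, \eqref{gradQ} and the maximal inequality,
\begin{equation}\label{Hbound}
\sum_Q|\varphi|^p\le\gamma^pL^{N+p},\qquad\sum_QH^p\le CL^N.
\end{equation}
Let $\sigma\le1/8$ be a negative power of two, and let $\bar\ell$ be the largest power of two not exceeding $\sigma L$. Set
\[
\mathcal L=\{2^{-k}\bar\ell:0\le k<K\},\qquad h=2^{-K-2}\sigma\bar\ell.
\]
For small $\e$, $h\ge2$ is a power of two, and $8h\le\sigma\ell$ for all $\ell\in\mathcal L$. Since $L/h\le2^{K+3}\sigma^{-2}$, we can choose $\gamma=\gamma(\sigma,K)$ so that
\begin{equation}\label{gamma}
\gamma(L/h)^{1+N/p}\le1.
\end{equation}

Let $Q'$ be the cube concentric with $Q$ of side $(1-2\sigma)L$. An {\em $\ell$-tile} is a set $\ell k+\{0,\dots,\ell-1\}^N$, $k\in\ZZ^N$, contained in $Q'$. For $\ell\in\mathcal L$, the $\ell$-tiles cover all but $C\sigma L^N$ points of $Q$.

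A {\em patch} $P$ is a non-empty intersection of an $h$-tile with a coordinate hyperplane $\{y_k={\rm const}\}$. Let $P^*\subset Q$ be the set of lattice points of that hyperplane within distance $2h$ of $P$, and let $J_P=\sum_{P^*}H^p$. The sets $P^*$ have bounded overlap, so
\begin{equation}\label{patches}
\sum_PJ_P\le CL^N.
\end{equation}
It is essential that the patches do not depend on $\ell$.

\smallskip
{\em Step 2: cutting one tile.} Let $T$ be an $\ell$-tile, $\ell\in\mathcal L$, and let $t$ be one of the $\sigma\ell$ integers in $[\sigma\ell,2\sigma\ell)$. The set
\[
T_t=\{i\in T:\dist(i,\ZZ^N\setminus T)>t\}
\]
is a lattice cube of side at least $\ell/2$. With $d(i)=\dist(i,T_t)$ and $\chi(d)=\min\{1,(2-2d/h)^+\}$, define
\[
v_{T,t}(i)=\chi(d(i))\,\langle\varphi\rangle_{i,d(i)}.
\]
Then $v_{T,t}=\varphi$ on $T_t$, and both $v_{T,t}$ and $Dv_{T,t}$ vanish where $d>h$. If $d(i)\le h$, then $B(i,d(i)+2)\subset T$. We claim that
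\begin{equation}\label{point}
|Dv_{T,t}(i)|\le CH(y)\qquad\text{whenever }|y-i|_\infty\le2d(i).
\end{equation}
By \eqref{avg}, the increment of the average contributes at most $C\langle|D\varphi|\rangle_{i,d(i)+2}$. This is at most $CH(y)$, because $B(i,d(i)+2)\subset B(y,3d(i)+2)$. The increment of $\chi$ is non-zero only if $d(i)\ge h/2$. It then contributes at most $Ch^{-1}(h^{-N}\sum_Q|\varphi|^p)^{1/p}\le C$, by \eqref{Hbound} and \eqref{gamma}. This proves \eqref{point}.

A {\em face} of $T_t$ is the set of its points at which a given coordinate is maximal, or minimal. Let $\mathcal P(T,t)$ be the set of patches that lie in the hyperplane of some face and meet that face. We next show that
\begin{equation}\label{cut}
\sum_{i\notin T_t}|Dv_{T,t}(i)|^q\le CX_{T,t},\qquad X_{T,t}:=\sum_{P\in\mathcal P(T,t)}J_P^{\frac N{N-1}}.
\end{equation}
The argument is that of Hedberg's inequality \cite{H}. Let $d(i)=d\in[1,h]$, and let $\pi(i)$ be the coordinatewise projection of $i$ onto $T_t$. It lies in some face $\Phi$. The set $\Phi(i)=\Phi\cap B(\pi(i),d)$ has at least $d^{N-1}$ points and is contained in $B(i,2d)$. For $y\in\Phi$, let $P(y)$ be the patch through $y$ in the hyperplane of $\Phi$. If $y\in\Phi(i)$, then $\Phi(i)\subset P(y)^*$, and so
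\[
\min_{\Phi(i)}H^p\le\min\{H(y)^p,d^{1-N}J_{P(y)}\}.
\]
We use \eqref{point}, $H\ge1$ and $q\le Np/(N-1)$, and average over $y\in\Phi(i)$:
\[
|Dv_{T,t}(i)|^q\le Cd^{1-N}\sum_{y\in\Phi(i)}\min\{H(y)^p,d^{1-N}J_{P(y)}\}^{\frac N{N-1}}.
\]
The level set $\{d(\cdot)=d\}$ lies in $2N$ coordinate hyperplanes. Hence a given $y$ belongs to $\Phi(i)$ for at most $Cd^{N-1}$ points $i$ of this set. Summing over $i$, and then over $d$ by \eqref{sums}, we get
\[
\sum_{i\notin T_t}|Dv_{T,t}(i)|^q\le C\sum_\Phi\sum_{y\in\Phi}H(y)^pJ_{P(y)}^{\frac1{N-1}}\le CX_{T,t},
\]
which is \eqref{cut}.

\smallskip
{\em Step 3: the competitor at scale $\ell$.} For $y\in T_t$ let $r_t(y)=\dist(y,\ZZ^N\setminus T)-t-1$, and set
\[
Y_{T,t}=\sum_{y\in T_t}H(y)^q\,\tau(r_t(y)/2).
\]
For each $\ell$-tile $T$ choose $t=t(T)$ minimizing $X_{T,t}+Y_{T,t}$. We {\em keep} $T$ if this minimum is at most $\ell^N$, and we {\em discard} it otherwise. Define
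\[
v=a+\sum_{T\text{ kept}}v_{T,t(T)},\qquad S=\bigcup_{T\text{ kept}}T_{t(T)}.
\]
Then $v=u$ on $S$ and $v=a$ outside $Q'$. The function $r(i)=(\dist(i,\ZZ^N\setminus S)-1)^+$ is $1$-Lipschitz. It vanishes outside $S$, and equals $r_{t(T)}$ on $T_{t(T)}$ for kept $T$.

For $i\in S$ we use (G$_{q,\theta}$) with $r=r(i)$ to compare $v$ with $u$. For $i\in Q\setminus S$ we use it with $r=0$ to compare $v$ with the constant $v(i)$, whose energy is bounded by (H2). If $l\ge r(i)$ and $y\in B(i,l)$, then $r(y)\le2l$. So, after summing over $i$, the total weight of $|D(v-a)(y)|^q$ in the remainders is at most $C\tau(r(y)/2)$. We obtain
\begin{multline*}
\sum_{i\in Q}\phi_i(v)\le\sum_{i\in S}\phi_i(u)+C\#(Q\setminus S)\\
+C\sum_{i\in S}\tau(r(i))+C\sum_{y\in\ZZ^N}|D(v-a)(y)|^q\,\tau(r(y)/2).
\end{multline*}
By \eqref{point}, \eqref{cut} and $H\ge1$, the second line is at most $C\sum_{T\text{ kept}}(X_{T,t(T)}+Y_{T,t(T)})$. Moreover, $\#(Q\setminus S)$ is at most $C\sigma L^N$ plus $\ell^N$ times the number of discarded tiles. Since $\phi_i\ge0$, it follows that
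\begin{equation}\label{excess}
\sum_{i\in Q}\phi_i(v)\le\sum_{i\in Q}\phi_i(u)+C\sigma L^N+C\mathcal E_\ell,
\end{equation}
where $\mathcal E_\ell=\sum_T\min_t\min\{\ell^N,X_{T,t}+Y_{T,t}\}$ and the sum is over all $\ell$-tiles.

\smallskip
{\em Step 4: choice of the scale.} We bound the minimum over $t$ by the mean, and use the subadditivity of $X\mapsto\min\{\ell^N,X\}$. For fixed $\ell$, a patch belongs to $\mathcal P(T,t)$ for at most one pair $(T,t)$. For fixed $y$, different values of $t$ give different values of $r_t(y)\in[0,\ell]$. Therefore
\[
\mathcal E_\ell\le\frac1\sigma\sum_P\frac{\min\{\ell^N,J_P^{N/(N-1)}\}}\ell+\frac1\sigma\sum_{y\in Q}\Psi_\ell(H(y)).
\]
We now average over $\ell\in\mathcal L$. By \eqref{sums}, Lemma \ref{tail}, \eqref{patches} and \eqref{Hbound},
\[
\frac1K\sum_{\ell\in\mathcal L}\mathcal E_\ell\le\frac C{\sigma K}\sum_PJ_P+\frac{\omega_K}\sigma\sum_QH^p\le\frac C\sigma\Bigl(\frac1K+\omega_K\Bigr)L^N.
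\]
Some $\ell\in\mathcal L$ satisfies the same bound. Inserting it in \eqref{excess} and scaling back, we obtain for all small $\e$
\[
\m_\e(a,Q,2\sigma\rho)\le F_\e(u,Q)+C\Bigl(\sigma+\frac{K^{-1}+\omega_K}\sigma\Bigr)\rho^N.
\]
It remains to choose $\sigma$, then $K$, and then $\gamma$ as in \eqref{gamma}.
\end{proof}

\subsection{Controlled non-convexity: case (B)}

Here De Giorgi's averaging argument applies, as in \cite{AC,BK}.

\begin{proof}[Proof of Proposition {\rm\ref{glue}} in case {\rm(B)}]
Let $\sigma\le1/8$ and $\gamma=\sigma/K$. All cubes below are centred at $x$. Take a cut-off function $\zeta$ between $Q_{(1-\sigma)\rho}$ and $Q_{(1-\sigma/2)\rho}$ with $|\nabla\zeta|\le C/(\sigma\rho)$, and set $z=a+\zeta(u-a)$. By \eqref{gluehyp}, \eqref{gradQ} and Proposition \ref{local}(b),
\[
\|D_\e(z-a)\|_p^p\le C\rho^N,\qquad F_\e(z,Q_{(1-2\sigma)\rho})\le F_\e(u,Q)+o(1).
\]
Divide $Q_{(1-2\sigma)\rho}\setminus Q_{(1-3\sigma)\rho}$ into $K$ concentric frames $S_k$ of equal thickness. Let $\psi_k$ pass from $1$ (inside) to $0$ (outside) across the middle third of $S_k$, with $|\nabla\psi_k|\le CK/(\sigma\rho)$. Put $v_k=\psi_kz+(1-\psi_k)a$. By Proposition \ref{local}(b) we may compare $v_k$ with $z$ at the sites enclosed by $S_k$, and with $a$ at the sites beyond $S_k$. Thus
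\[
F_\e(v_k,Q)\le F_\e(u,Q)+C\sigma\rho^N+F_\e(v_k,S_k)+o(1).
\]
Since the frames are disjoint, (H5), (H2) and the bounds on $z$ give
\[
\sum_kF_\e(v_k,S_k)\le C\rho^N+C\Bigl(1+\frac{K^p}{\sigma^p\rho^p}\Bigr)\|z-a\|_p^p+o(1)\le C\rho^N+o(1).
\]
Choosing the best $k$, we get $\m_\e(a,Q,2\sigma\rho)\le F_\e(u,Q)+C(\sigma+1/K)\rho^N+o(1)$, as required.
\end{proof}

\section{Optimality of the range}\label{OPT}

Above the range \eqref{range}, a tree of large discrete gradients can carry one bit of information across the whole domain at a small cost in $p$-energy. We use this to produce a non-local limit.

\begin{theorem}\label{sharp}
Let $N\ge2$, $n\ge1$, $p>1$, $\theta\ge0$ and $q/p>1+\min\{1/(N-1),\theta/N\}$. On $\Omega=(-1,2)^N$ there are continuous densities satisfying {\rm(H1)}, {\rm(H2)} with $s=p$, {\rm(H3)} and {\rm(G$_{q,\theta}$)}, such that no subsequence of $F_\e(\cdot,\Omega)$ $\Gamma$-converges to a functional of the form $\int_\Omega f(x,u,\nabla u)\dx$ on $W^{1,p}(\Omega;\RR^n)$. If $q>Np/(N-1)$, the densities can be chosen of finite range, so that {\rm(H4)} also holds.
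\end{theorem}

\begin{proof}
{\em Step 1: the tree.} Let $U=[0,1)^N$, $U^+=U\cap\{x_1<1/2\}$ and $U^-=U\setminus U^+$. The {\em nodes} are the points $y\in\ZZ^N$ with $2\e y\in U$. They form the set $\{0,\dots,L-1\}^N$, where $L=\lceil1/(2\e)\rceil$. To a site $i\in Z_\e(U)$ we assign the node $y(i)=\lfloor i/(2\e)\rfloor$.

The {\em level} of a node $y\ne0$ is the largest $k$ with $y\in2^k\ZZ^N$, and its {\em parent} is $y'=2^{k+1}\lfloor2^{-k-1}y\rfloor$. Then $|y-y'|_\infty=2^k$, and there are at most $CL^N2^{-kN}$ nodes of level $k$. The chain of parents of any node ends at $0$. It passes through $y$ only if it starts in $y+[0,2^k)^N$. Hence at most $\mu_y:=2^{(k+1)N}$ sites $i$ have $y$ in the chain of $y(i)$.

We define a family of oriented {\em bonds} $\beta=(\beta^-,\beta^+)$, with lengths $|\beta|=|\beta^+-\beta^-|_\infty$ and weights $\mu_\beta$. Repetitions are allowed.
\begin{itemize}
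\item[(a)] If $q>Np/(N-1)$, join each node $y\ne0$ to $y'$ by a monotone nearest-neighbour path. Each of its at most $N2^k$ steps is a bond of weight $\mu_y$. Set $\vartheta=1$.
\item[(b)] Otherwise $q/p>1+\theta/N$, and we fix $\vartheta>\theta$ with $q/p>1+\vartheta/N$. The bonds are the pairs $(y,y')$, with weight $\mu_y$.
\end{itemize}
In both cases each site $i\in Z_\e(U)$ comes with a path of bonds from $y(i)$ to $0$, and a bond $\beta$ is used by at most $\mu_\beta$ sites. For a large constant $\Lambda$, define $\alpha_y>0$ by
\[
\alpha_y^q=\frac1\Lambda\Bigl(1+\sum_{\beta:\,\beta^-=y}\mu_\beta|\beta|^\vartheta\Bigr).
\]
Since $p/q\le1$, we have
\begin{equation}\label{cheap}
\sum_y\alpha_y^p\le\Lambda^{-p/q}\Bigl(L^N+\sum_\beta(\mu_\beta|\beta|^\vartheta)^{p/q}\Bigr)\le C\Lambda^{-p/q}L^N,
\end{equation}
with $C$ independent of $\Lambda$ and $\e$. Indeed, level $k$ contributes to the sum over $\beta$ at most $CL^N2^{k(1-N+Np/q)}$ in case (a), and $CL^N2^{k(-N+(N+\vartheta)p/q)}$ in case (b). In each case the exponent is negative.

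\smallskip
{\em Step 2: the densities.} Let $u^1$ be the first component of $u$. For each node $y$ set
\[
\Delta_y=\frac{2u^1(2\e y)-u^1(2\e y+\e e_1)-u^1(2\e y-\e e_1)}\e,\qquad
t_y^\pm=\min\Bigl\{1,\frac{((\pm\Delta_y)^+)^q}{\alpha_y^q}\Bigr\}.
\]
Let $g(M)=(|M|-|M|^p)^+$. Then $0\le g\le\min\{1,|M|\}$, and $|M|^p+g(M)=\max\{|M|,|M|^p\}$ is convex. Define
\begin{multline*}
\phi_i^\e(u)=|D_\e u(i)|^p+\sum_\pm1_{U^\pm}(i)\,(1-t^\pm_{y(i)})\,g(D_\e u(i))\\
+\sum_\pm\ \sum_{\beta:\,2\e\beta^-=i}\mu_\beta\,(t^\pm_{\beta^-}-t^\pm_{\beta^+})^+,
\end{multline*}
omitting the first term if some $i+\e e_k$ is not in $\Omega$.

Conditions (H1) and (H3) are clear. Condition (H2) holds with $s=p$, since $t^\pm_y=0$ for affine maps. The first two terms depend only on the values in $i+\e B(0,2)$ and are at most $2+|D_\e u(i)|^q$. The bonds of length $2^k$ starting at $y=i/(2\e)$ involve only the values in $i+\e B(0,2^{k+1}+1)$. They contribute at most
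\[
\Lambda2^{-k\vartheta}|\Delta_y|^q\le C\Lambda2^{-k\vartheta}\bigl(|D_\e u(i)|^q+|D_\e u(i-\e e_1)|^q\bigr).
\]
By Remark \ref{hyp}(a), (G$_{q,\theta}$) holds. In case (a) the range is finite.

\smallskip
{\em Step 3: lower bound.} For any lattice function, at least one of $t_0^+$, $t_0^-$ vanishes. Suppose that $t_0^+=0$. Then $t^+_{y(i)}$ is at most the sum of $(t^+_{\beta^-}-t^+_{\beta^+})^+$ along the path of $i$. Hence
\[
\sum_{i\in Z_\e(U^+)}t^+_{y(i)}\,g(D_\e u(i))\le\sum_\beta\mu_\beta(t^+_{\beta^-}-t^+_{\beta^+})^+,
\]
so the bond terms compensate for the factor $1-t^+_{y(i)}$. The case $t_0^-=0$ is symmetric. By the convexity of $|M|^p$ and $|M|^p+g(M)$, for $u\in W^{1,p}(\Omega;\RR^n)$ we get
\begin{equation}\label{low}
F'(u,\Omega)\ge\int_\Omega|\nabla u|^p\dx+\min_\pm\int_{U^\pm}g(\nabla u)\dx.
\end{equation}

{\em Step 4: failure of additivity.} Fix non-zero smooth maps $u^\pm$, compactly supported in the interior of $U^\pm$, with $|\nabla u^\pm|<1$. The number $c_0=\min_\pm\int_\Omega g(\nabla u^\pm)\dx$ is positive and independent of $\Lambda$. Let $\xi_\e=\e\alpha_ye_1$ at the points $2\e y$, and $\xi_\e=0$ elsewhere. By \eqref{cheap}, $\xi_\e\to0$ and $\|D_\e\xi_\e\|_p\le C\Lambda^{-1/q}$.

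For $u^++\xi_\e$ we have $\Delta_y=2\alpha_y+O(\e)$. Since $\alpha_y\ge\Lambda^{-1/q}$, for small $\e$ all the $t_y^+$ equal $1$ and all the $t_y^-$ equal $0$. The bond terms vanish. The second term of $\phi_i^\e$ vanishes on $U^+$ and is at most $|D_\e\xi_\e|$ on $U^-$. The same argument applies to $u^--\xi_\e$. Therefore, for $\Lambda$ large,
\[
F''(u^\pm,\Omega)\le\bigl(\|\nabla u^\pm\|_{L^p}+C\Lambda^{-1/q}\bigr)^p+C\Lambda^{-1/q}\le\int_\Omega|\nabla u^\pm|^p\dx+\frac{c_0}3.
\]
Also $F''(0,\Omega)=0$. Together with \eqref{low}, this shows that any $\Gamma$-limit $F$ of a subsequence satisfies
\[
F(u^++u^-)+F(0)\ge F(u^+)+F(u^-)+\frac{c_0}3.
\]
Since $u^+$ and $u^-$ have disjoint supports, an integral functional would satisfy $F(u^++u^-)+F(0)=F(u^+)+F(u^-)$.
\end{proof}

\section{Examples}\label{EX}

\subsection{Discrete determinants}

Let $n=N\ge2$ and, at the sites where $D_\e u(i)$ only involves points of $\Omega$, consider
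\[
\phi_i^\e(u)=|D_\e u(i)|^p+g_i^\e(\det D_\e u(i)),\qquad0\le g_i^\e(t)\le C(1+|t|^\alpha).
\]
The corresponding example in \cite[Section 6.1]{BK} requires $\alpha\le p/N$. Theorem \ref{main} applies for all $\alpha\le p/(N-1)$, with $q=s=\max\{p,N\alpha\}$. The densities $|M|^2+(\det M-1)^2$ for $N=2$ and $|M|^2+|\det M-1|$ for $N=3$ both lie at the endpoint.

If the argument of $g_i^\e$ is replaced by the difference $\det D_\e u(i+\e e_1)-\det D_\e u(i)$, then (H2) holds with $s=p$, and the $\Gamma$-limit is identified on all of $L^p$. For $g_i^\e(t)=|t|^\alpha$ with $\alpha>p/N$, these energies violate (H5), by Remark \ref{hyp}(c).

\subsection{Quasiconvex integrals: the Fonseca--Mal\'y theorem at the endpoint}

\begin{corollary}\label{lsc}
Let $N\ge2$, $p>1$ and $q=Np/(N-1)$. Let $W:\RR^{n\times N}\to\RR$ be continuous and quasiconvex, with $0\le W(M)\le C(1+|M|^q)$. If $u_k\in W^{1,q}_{\rm loc}(\Omega;\RR^n)$ and $u_k\rightharpoonup u$ in $W^{1,p}(\Omega;\RR^n)$, then
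\[
\int_\Omega W(\nabla u)\dx\le\liminf_{k\to\infty}\int_\Omega W(\nabla u_k)\dx.
\]
\end{corollary}

\begin{proof}
We may assume that the liminf is a limit. Fix a Lipschitz open set $\Omega'\subset\subset\Omega$ and $\eta>0$, and let $W_\eta=W+\eta|\cdot|^p$. Denote by $\hat z$ the piecewise-affine interpolation of a lattice function $z$ on the standard Kuhn triangulation. On the reference set $\Omega'$ define
\[
\phi_i^\e(z)=\e^{-N}\int_{i+(0,\e)^N}W_\eta(\nabla\hat z)\dx\qquad\text{if }\dist(i,\RR^N\setminus\Omega')>\e,
\]
and $\phi_i^\e=0$ otherwise. These densities have finite range. They satisfy (H1), (H2) with $s=q$, (H3), and (G$_{q,\theta}$) for every $\theta$.

Approximate $u_k$ in $W^{1,q}(\Omega';\RR^n)$ by a smooth map, and sample that map on a sufficiently fine lattice. This gives $\e_k\to0$ and lattice functions $z_k\to u$ with
\[
F_{\e_k}(z_k,\Omega')\le\int_{\Omega'}W_\eta(\nabla u_k)\dx+\frac1k.
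\]
Apply Theorem \ref{main} to the sequence $(\e_k)$. If $v$ is admissible for $\m_\e(a,Q,\delta)$ and $\e$ is small, then $\hat v-a$ has compact support in the interior of the union of the cells $i+[0,\e]^N$, $i\in Z_\e(Q)$. By quasiconvexity, $F_\e(v,Q)\ge W(\nabla a)\,\e^N\#Z_\e(Q)$. So $f\ge W$ by \eqref{fdef}, and Theorem \ref{main}(i) yields
\[
\int_{\Omega'}W(\nabla u)\dx\le\lim_{k\to\infty}\int_\Omega W(\nabla u_k)\dx+\eta\sup_k\|\nabla u_k\|_{L^p(\Omega)}^p.
\]
We conclude by letting $\eta\to0$ and $\Omega'\uparrow\Omega$.
\end{proof}

\end{document}
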